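\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks, citecolor=blue]{hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}

\newtheorem{lem}{Lemma}
\numberwithin{lem}{section}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Critical points of modular parametrizations]{Critical points of modular parametrizations, and sign changes of newforms}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Mazur and Swinnerton-Dyer bounded the analytic rank of an elliptic curve by the number of critical points of its modular parametrization on the imaginary axis. We show that this number is unbounded, and is at least $(\log N)^{1-o(1)}$ for almost all elliptic curves over $\Q$, where $N$ is the conductor. The same holds for almost all quadratic twists of a given curve, and for almost all newforms of prime level with a given root number. In the last case we also bound the number from above by a power of $\log N$.
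\end{abstract}

\maketitle

\section*{Introduction}

Let $f=\sum a_nq^n$ be a newform of weight $2$ on $\Gamma_0(N)$, and let $r(f)$ denote the order of vanishing of its $L$-function at the central point. The function $f(iy)$ is real, and we write $\nu(f)$ for the number of times it changes sign on $y>0$. If $f$ belongs to an elliptic curve $E/\Q$, the zeros of $f(z)\,dz$ are the critical points of the modular parametrization $X_0(N)\to E$. Mazur and Swinnerton-Dyer \cite[\S2.4]{MSD} called those on the imaginary axis \emph{fundamental}, so $\nu(f)$ is the number of fundamental critical points of odd order. They proved that
\[ r(f)\le \nu(f), \]
and that the two sides have the same parity. Any upper bound for $\nu(f)$ is thus a bound for ranks, which raises the questions of whether $\nu(f)$ is bounded and how often it equals $r(f)$. Critical points have been computed for many curves (see \cite{delaunay}, \cite{chen}), but we know of no general lower bound for $\nu(f)$ in the literature other than $r(f)$.

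In this paper, we prove that almost all elliptic curves over $\Q$ of height at most $Q$ satisfy
\[ \nu(f)\ \ge\ \log Q\cdot\exp\bigl(-C(\log\log Q)^{4/5}\bigr), \]
and in particular $\nu(f)\ge(\log N)^{1-\eps}$. We get the same bound for the quadratic twists of a fixed curve, and for the newforms of prime level with a fixed root number. For almost all newforms of prime level $N$ we obtain the two-sided estimate
\[ (\log N)^{1-\eps}\le \nu(f)\le(\log N)^{35}. \]
It follows that $\nu(f)$ is unbounded even on curves of analytic rank $0$, and that $r(f)=\nu(f)$ for a vanishing proportion of newforms of prime level.

The closest earlier work concerns Fekete polynomials $\sum_{n<|d|}\chi_d(n)x^n$. Baker and Montgomery \cite{BM} showed that for almost all $d$ the number of zeros in $(0,1)$ tends to infinity, and Klurman, Lamzouri and Munsch \cite{KLM} obtained $(\log\log|d|)^{1-o(1)}$ zeros. These arguments apply Descartes' rule of signs to a Mellin transform at real arguments, where only about $\log\log|d|$ oscillations are expected. To get a power of the logarithm we use the Mellin transform at complex arguments instead. Zeros of level one eigenforms on the imaginary axis were studied by Ghosh and Sarnak \cite{GS} in the weight aspect. There individual Fourier coefficients dominate high in the cusp, which does not help in fixed weight.

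Our argument runs as follows. In the variable $u=-\log (2\pi y)$, the function $yf(iy)$ has, in effect, a short Euler product as its Fourier transform. One large value of this Euler product forces the function to have a large $L^1$ norm. If the function seldom changed sign, then its sign would be concentrated at low frequencies, and so its $L^1$ norm would have to come from low frequencies. A mean square estimate rules this out. The large value we need is the leading term in the prediction of Fyodorov, Hiary and Keating \cite{FHK}. We find it by Kistler's multiscale second moment method \cite{kistler}, following its use for random Euler products in \cite{ABH} and for the zeta function in \cite{ABBRS}.

\medskip
In Section \ref{sec:moments} we compare the Hecke eigenvalues in our families with independent random variables. For a fixed root number this rests on the trace formula for the Atkin--Lehner involution. Section \ref{sec:mean} contains the mean square estimates and Section \ref{sec:large} the large value.

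Finally, in Section \ref{sec:bounds} we bound $\nu(f)$. All zeros of $f(iy)$ lie on a geodesic segment of length $\log N$, so one may guess that $\nu(f)$ is typically of order $\log N$. We do not prove this. In particular, we have no upper bound of logarithmic type in the two families of elliptic curves.

\section{Moments of Hecke eigenvalues}\label{sec:moments}

Write $\lambda(n)=a_n/\sqrt n$, so that $|\lambda(n)|\le d(n)$. We consider three families of newforms, each depending on a large parameter $Q$.
\begin{enumerate}
\item[(E)] The newforms of the elliptic curves $y^2=x^3+Ax+B$, where $A,B$ are integers, $\max(4|A|^3,27B^2)\le Q$, and no prime $p$ has $p^4\mid A$ and $p^6\mid B$. We count one form for each curve.
\item[(T)] The twists $f_0\otimes\chi_d$, where $f_0$ belongs to a fixed elliptic curve of conductor $N_0$, and $d\equiv1\bmod4$ is squarefree and prime to $N_0$ with $|d|\le Q$.
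\item[(P)] The newforms of prime level $N=Q$ with a fixed root number $\pm1$.
\end{enumerate}
In all cases the level is $O(Q^2)$. Fix one of the families. We use $\E$ both for the unweighted average over it and for expectations of random variables. A statement holds for \emph{almost all} $f$ if the proportion of exceptions tends to $0$ as $Q\to\infty$. Constants may depend on $f_0$, and $C$ denotes a constant which may change from line to line.

For (P) we need the following case of the trace formula. Here $W_N$ is the Atkin--Lehner involution, $H$ is the Hurwitz class number, and $\delta_\square(n)$ is $1$ if $n$ is a square and $0$ otherwise.

\begin{thm}[Eichler--Selberg; \cite{yamauchi}; \cite{SZ}]\label{thm:trace}
If $N$ is prime and $4n<N$, then on $S_2(\Gamma_0(N))$ we have
\[ \tr T_n=\frac{N+1}{12}\,\delta_\square(n)+O(n^2),\qquad \tr T_nW_N=\sum_{d\mid n}d-\frac12H(4nN). \]
\end{thm}

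\begin{prop}\label{prop:model}
There are a constant $p_0$ and independent real random variables $X_p$, for primes $p\ge p_0$, with the following properties. They do not depend on $Q$, they satisfy $|X_p|\le2$ and $\E X_p=0$, and their variances $v_p$ satisfy
\begin{equation}\label{eq:pnt}
\sum_{p_0\le p\le x}v_p\log p=x+O\bigl(x(\log x)^{-3}\bigr).
\end{equation}
Moreover, if $p_1,\dots,p_r\ge p_0$ are primes, not necessarily distinct, with product $n\le Q^{1/20}$, then
\begin{equation}\label{eq:match}
\E\,\lambda(p_1)\cdots\lambda(p_r)=\E\,X_{p_1}\cdots X_{p_r}+O(Q^{-1/6}).
\end{equation}
\end{prop}

\begin{proof}
Let $m$ be the product of the distinct $p_i$, and note $2^r\le n$. It suffices to get an error $O(n^3Q^{-1/3})$ in \eqref{eq:match}.

For (E), take $p_0=5$. The model is minimal at each $p\ge5$, so
\[ a_p=-\sum_{x\bmod p}\Bigl(\frac{x^3+Ax+B}{p}\Bigr). \]
The family has order $Q^{5/6}$ members. By M\"obius inversion, the proportion of them in a given class $(a,b)$ modulo $m$ is $\prod_{p\mid m}\mu_p(a,b)+O(Q^{-1/3})$. Here $\mu_p$ is the probability measure on $\mathbb F_p^2$ which gives mass $p^{-2}(1-p^{-10})^{-1}$ to each nonzero pair. Let $X_p$ be $a_p/\sqrt p$ under $\mu_p$. Summing over the $m^2$ classes gives \eqref{eq:match}. We have $a_p=0$ at the zero pair, and summing over $\mathbb F_p^2$ gives $\sum a_p=0$ and $\sum a_p^2=p^2(p-1)$. Hence $\E X_p=0$ and $v_p=1+O(1/p)$.

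For (T), take $p_0>2N_0$ and write $\lambda_0$ for the eigenvalues of $f_0$. The proportion of $d$ in a given class $a$ modulo $m$ is $\prod_{p\mid m}\mu_p(a)+O(Q^{-1/2})$, where now $\mu_p(0)=1/(p+1)$ and $\mu_p$ is uniform on the other classes. Let $X_p=\lambda_0(p)(\frac ap)$ under $\mu_p$. Then \eqref{eq:match} follows as before. Since $v_p=\lambda_0(p)^2p/(p+1)$, the estimate \eqref{eq:pnt} is the prime number theorem for $L(s,f_0\times f_0)$ (see \cite[Ch.~5]{IK}).

For (P), the root number is minus the eigenvalue of $W_N$. We project onto one sign with $\frac12(1\mp W_N)$, as is done for $n=1$ in \cite[\S2]{martin}. Since $H(4nN)\ll(nN)^{3/5}$, Theorem \ref{thm:trace} gives
\[ \E\,\lambda(n)=n^{-1/2}\delta_\square(n)+O(n^2N^{-2/5}). \]
The main term is what one gets by replacing the $\lambda(p)$ with independent variables $X_p$ distributed by the $p$-adic Plancherel measures \cite{serre}. These have mean $0$ and variance $1+1/p$. By the Hecke relations, $\lambda(p_1)\cdots\lambda(p_r)$ is a sum of at most $2^r$ terms $\lambda(d)$ with $d\mid n$, and \eqref{eq:match} follows.
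\end{proof}

From now on, put $v_p=0$ for $p<p_0$, and
\[ U=\frac{\log Q}{(\log\log Q)^8},\qquad L=\log U,\qquad \eta=\frac1U,\qquad Z=\exp(UL^2). \]
Then $L\sim\log\log Q$, and $Z^r\le Q^{1/20}$ for $r\le L^5$. The letter $\alpha$ always denotes $\eta$ or $\eta/2$.

\begin{lem}\label{lem:moments}
Let $Y=\sum_{p_0\le p\le Z}c_p\lambda(p)$ with $-1\le c_p\le1$, and let $Y^*=\sum c_pX_p$. For integers $1\le j\le L^5$ and $1\le r\le L^5/2$,
\[ \E\,Y^j=\E\,(Y^*)^j+O(Q^{-1/10}),\qquad \E\,Y^{2r}\le\Bigl(Cr\bigl(1+\sum c_p^2\bigr)\Bigr)^r. \]
The second bound also holds for $Y^*$.
\end{lem}

\begin{proof}
Expand $Y^j$ into at most $Q^{1/20}$ terms and apply \eqref{eq:match}. For $Y^*$ the second bound follows from Hoeffding's inequality $\E e^{\theta Y^*}\le\exp(2\theta^2\sum c_p^2)$, and the first estimate transfers it to $Y$.
\end{proof}

Next we evaluate the sums which will appear as variances. Let $w_p$ be either $v_p$ or $1$. For $1\le a<b$ and real $\tau$, partial summation gives
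\begin{equation}\label{eq:partial}
\sum_{a<\log p\le b}\frac{w_p\cos(\tau\log p)}{p^{1+2\alpha}}=\int_a^be^{-2\alpha s}\cos(\tau s)\frac{ds}s+O\Bigl(\frac{1+|\tau|}{a^3}\Bigr).
\end{equation}
The integral is $O(1/(a|\tau|))$, because $e^{-2\alpha s}/s$ is decreasing. Define
\[ \ell(\tau)=\log\min\bigl(U,\max(1,1/|\tau|)\bigr), \]
so $\ell(0)=L$. Take $a=L$ in \eqref{eq:partial}, split the integral at $\min(U,1/|\tau|)$, and bound the primes below $e^L$ trivially. We get
\begin{equation}\label{eq:cos}
\sum_{p\le Z}\frac{w_p\cos(2t\log p)}{p^{1+2\alpha}}=\ell(t)+O(\log L)\qquad(|t|\le L^2).
\end{equation}

The following bound is uniform in $t$.

\begin{lem}\label{lem:sup}
Let $\mathcal P$ be a set of primes in $[p_0,Z]$, not depending on $f$, and let $b=1+\sum_{p\in\mathcal P}p^{-1-2\alpha}$. For almost all $f$, we have for every real $t$
\[ \Bigl|\sum_{p\in\mathcal P}\frac{\lambda(p)\cos(t\log p)}{p^{1/2+\alpha}}\Bigr|\le C\sqrt{Lb}\,(1+t^2)^{1/(2L)}. \]
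\end{lem}

\begin{proof}
Call the sum $Y(t)$ and let $r=\lceil L\rceil$. Integrating the derivative,
\[ \sup_t\frac{Y(t)^{2r}}{1+t^2}\le\int_\R\frac{2r|Y|^{2r-1}|Y'|+Y^{2r}}{1+t^2}\,dt. \]
Apply Lemma \ref{lem:moments} to $Y(t)$ and $Y'(t)/\log Z$, and use H\"older's inequality. The mean of the right side is $\ll r\log Z\,(Crb)^r\le e^{2r}(Crb)^r$. By Markov's inequality, the left side exceeds $e^{3r}(Crb)^r$ for a proportion $O(e^{-r})$ of the family.
\end{proof}

\section{Short Euler products I: mean squares}\label{sec:mean}

Call $n$ \emph{smooth} if it has no prime factor larger than $Z$. For $\operatorname{Re}s\ge0$, consider the finite Euler product
\[ F(s)=\sum_{n\text{ smooth}}\frac{\lambda(n)}{n^{1/2+s}}, \]
and the sum over primes
\[ P_\alpha(t)=\sum_{p_0\le p\le Z}\frac{\lambda(p)\cos(t\log p)}{p^{1/2+\alpha}}. \]

\begin{lem}\label{lem:log}
For almost all $f$, the following hold for both values of $\alpha$. If $|t|\le L^2$, then $P_\alpha(t)\ll L$ and
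\begin{equation}\label{eq:logF}
\log|F(\alpha+it)|=P_\alpha(t)-\tfrac12\ell(t)+O(\log L).
\end{equation}
If $|t|>L^2$, then $\log|F(\alpha+it)|\le|t|$.
\end{lem}

\begin{proof}
Expand the logarithm of each Euler factor. Since $\sum_{p\mid N}1/p\ll\log L$, we get
\[ \log|F(\alpha+it)|=P_\alpha(t)+\frac12\sum_{p\le Z}\frac{(\lambda(p)^2-2)\cos(2t\log p)}{p^{1+2\alpha}}+O(\log L). \]
The second sum is always $O(L)$. So Lemma \ref{lem:sup}, with $b\ll L$, gives everything except \eqref{eq:logF}.

By \eqref{eq:cos}, it remains to show that replacing $\lambda(p)^2$ by $v_p$ changes the second sum by $O(\log L)$. This is trivial for the primes $p\le U^2$. Put
\[ D(t)=\sum_{U^2<p\le Z}\frac{(\lambda(p)^2-v_p)\cos(2t\log p)}{p^{1+2\alpha}}. \]
The variables $X_p^2-v_p$ are independent with mean $0$, so \eqref{eq:match} gives
\[ \E\bigl(D(t)^2+D'(t)^2\bigr)\ll Q^{-1/10}+\sum_{p>U^2}\frac{(\log p)^2}{p^2}\ll\frac1U. \]
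The supremum of $D^2$ on $[-L^2,L^2]$ is at most a constant times the integral of $D^2+D'^2$ over that interval. Hence it is at most $1$ for almost all $f$.
\end{proof}

For $0<\delta\le\infty$, put
\[ J_\alpha(\delta)=\frac1{2\pi}\int_{|t|\le\delta}|\Gamma(1+\alpha+it)F(\alpha+it)|^2\,dt. \]

\begin{prop}\label{prop:mean}
Let $0<\delta\le1$ depend only on $Q$. For almost all $f$ and both values of $\alpha$,
\[ J_\alpha(\infty)\le UL^C,\qquad J_\alpha(\delta)\le\delta UL^C. \]
\end{prop}

\begin{proof}
Let $\mathcal G$ be the set of $f$ for which Lemma \ref{lem:log} holds, and fix $|t|\le L^2$. On $\mathcal G$ we have $P_\alpha(t)\ll L$, so
\[ e^{2P_\alpha(t)}\le2\cosh(2P_\alpha(t))\le1+2\sum_{0\le j\le L^2}\frac{(2P_\alpha(t))^{2j}}{(2j)!}. \]
The right side is positive for every $f$, so we may average it over the whole family. By Lemma \ref{lem:moments}, its mean is at most $2\,\E\cosh(2P_\alpha(t)^*)+O(1)$. For bounded real $\theta$ we have $\E e^{\theta X_p}\le\exp(\theta^2v_p/2+O(|\theta|^3))$. Hence by \eqref{eq:cos},
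\[ \E\bigl(\mathbf 1_{\mathcal G}\,e^{2P_\alpha(t)}\bigr)\ll\exp\Bigl(\sum_{p\le Z}\frac{v_p(1+\cos(2t\log p))}{p^{1+2\alpha}}\Bigr)\le Ue^{\ell(t)}L^C. \]
The factor $e^{\ell(t)}$ is cancelled by the second term of \eqref{eq:logF}, leaving
\[ \E\bigl(\mathbf 1_{\mathcal G}\,|F(\alpha+it)|^2\bigr)\le UL^C\qquad(|t|\le L^2). \]
Since $|\Gamma(1+\alpha+it)|^2\ll(1+|t|)^2e^{-\pi|t|}$, the range $|t|>L^2$ contributes $O(1)$ to $J_\alpha(\infty)$ on $\mathcal G$. Now integrate over $t$ and apply Markov's inequality, increasing $C$.
\end{proof}

\section{Short Euler products II: large values}\label{sec:large}

In this section, we show that $|F(\eta+it)|$ is nearly as large as $U$ at some point of $[1,2]$. Put
\[ K=\lfloor L^{2/5}\rfloor,\qquad h=L/K,\qquad R=e^h, \]
so $R^K=U$. For $2\le j\le K-1$, let
\[ Y_j(t)=\sum_{R^j<\log p\le R^{j+1}}\frac{\lambda(p)\cos(t\log p)}{p^{1/2+\eta}}. \]
We look for a point where all the $Y_j(t)$ are close to $h$. Such points are detected by
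\[ W(t)=\prod_{j=2}^{K-1}\exp\bigl(-\tfrac12(Y_j(t)-h)^2\bigr). \]

\begin{lem}\label{lem:gauss}
For $t,t'\in[1,2]$, replace the pairs $(Y_j(t),Y_j(t'))$ by independent centered Gaussian vectors with the covariance matrices of $(Y_j(t)^*,Y_j(t')^*)$. Then $\E\,W(t)$ and $\E\,W(t)W(t')$ change by $O(U^{-3})$.
\end{lem}

\begin{proof}
We treat the second mean, the first being the same with half the variables. The product $W(t)W(t')$ is the average of
\[ \exp\Bigl(i\sum_j\bigl(\xi_j(Y_j(t)-h)+\xi_j'(Y_j(t')-h)\bigr)\Bigr) \]
over independent standard Gaussians $\xi_j,\xi'_j$. We may restrict to $|\xi_j|,|\xi_j'|\le L$ at a cost $O(Ke^{-L^2/2})$. Then
\[ Y=\sum_j\bigl(\xi_jY_j(t)+\xi_j'Y_j(t')\bigr)=\sum_pc_p\lambda(p), \]
where $e^R<p\le e^U$ and $|c_p|\le2L/\sqrt p\le1$. In particular $\sum c_p^2\ll L^3$.

Let $r=\lceil L^4\rceil$. The Taylor polynomial of $e^{ix}$ of degree $2r-1$ has error at most $x^{2r}/(2r)!$. By Lemma \ref{lem:moments},
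\[ \E e^{iY}-\E e^{iY^*}\ll Q^{-1/10}+\frac{(CrL^3)^r}{(2r)!}\ll U^{-3}. \]
Finally, $\E e^{iY^*}=\exp(-\frac12\sum v_pc_p^2+O(\sum|c_p|^3))$ and $\sum|c_p|^3\ll L^3e^{-R/2}\ll U^{-3}$. Thus $\E e^{iY}$ is within $O(U^{-3})$ of its Gaussian value.
\end{proof}

\begin{prop}\label{prop:large}
There is a constant $C_1>0$ such that for almost all $f$,
\[ \max_{1\le t\le2}|\Gamma(1+\eta+it)F(\eta+it)|\ge U\exp(-C_1L^{4/5}). \]
\end{prop}

\begin{proof}
Let $h_j=\int_{R^j}^{R^{j+1}}e^{-2\eta s}\,ds/s=h+O(1)$. By \eqref{eq:partial}, for $t,t'\in[1,2]$ the variance of $Y_j(t)^*$ is $h_j/2+O(R^{-1})$. The covariance of $Y_j(t)^*$ and $Y_j(t')^*$ is $O(R^{-1/2})$ provided that
\begin{equation}\label{eq:far}
|t-t'|\ge R^{1/2-j}.
\end{equation}

A centered Gaussian vector $G$ with covariance matrix $\Sigma$ satisfies
\[ \E\exp(-\tfrac12|G-\mathbf a|^2)=\det(1+\Sigma)^{-1/2}\exp\bigl(-\tfrac12\mathbf a^{T}(1+\Sigma)^{-1}\mathbf a\bigr). \]
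Put
\[ \rho_j=(1+h_j/2)^{-1/2}\exp\Bigl(-\frac{h^2}{2+h_j}\Bigr)\asymp\frac1{R\sqrt h},\qquad \rho=\prod_{j=2}^{K-1}\rho_j. \]
Since $K\log h=o(h)$, we have $(C\sqrt h)^K=R^{o(1)}$, and so $\rho\ge1/U$. In the Gaussian model, the $j$-th factor of $W(t)$ has mean $\rho_j(1+O(h^2R^{-1/2}))$. If \eqref{eq:far} holds, the $j$-th factor of $W(t)W(t')$ has mean $\rho_j^2(1+O(h^2R^{-1/2}))$. If it fails, we bound that factor by the $j$-th factor of $W(t)$.

Let $I=\int_1^2W(t)\,dt$. The error in Lemma \ref{lem:gauss} is $o(\rho^2)$, so $\E I\sim\rho$. The pairs $(t,t')$ which satisfy \eqref{eq:far} for all $j$ contribute at most $(1+o(1))\rho^2$ to $\E I^2$. For any other pair, let $m$ be the largest $j\le K-1$ for which \eqref{eq:far} fails. The pairs with a given $m$ have measure at most $2R^{1/2-m}$, and for these
\[ \E\,W(t)W(t')\ll\rho^2\prod_{j=2}^m\rho_j^{-1}\le\rho^2R^{m-1+o(1)}. \]
Together they contribute at most $\rho^2KR^{-1/2+o(1)}=o(\rho^2)$. By Chebyshev's inequality, $I\ge\rho/2\ge1/(2U)$ for almost all $f$.

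For such an $f$, some $t\in[1,2]$ has $\sum_j(Y_j(t)-h)^2\le2\log(2U)$. Then
\[ \sum_jY_j(t)\ge(K-2)h-\sqrt{2K\log(2U)}=L-O(L^{7/10}). \]
The remaining primes in $P_\eta$ have $\log p\le R^2$ or $\log p>U$. Lemma \ref{lem:sup} applies to them with $b\ll h$, so for almost all $f$ they contribute $O(\sqrt{Lh})=O(L^{4/5})$ throughout $[1,2]$. Thus $P_\eta(t)\ge L-O(L^{4/5})$. Now use \eqref{eq:logF}, noting that $\ell(t)=0$ and that the gamma factor is bounded below on $[1,2]$.
\end{proof}

\section{Bounds on the number of critical points}\label{sec:bounds}

We begin with the link between sign changes and Fourier transforms. Write $\widehat G(t)=\int G(u)e^{-itu}\,du$.

\begin{lem}\label{lem:signs}
Let $g$ be a real continuous function on $[0,T]$ with finitely many zeros and $\nu$ sign changes, extended by zero to $\R$. Let $G\in L^1(\R)\cap L^2(\R)$ be real, and put $J(\delta)=\frac1{2\pi}\int_{|t|\le\delta}|\widehat G|^2$. For any $\delta>0$,
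\[ \sup_t|\widehat G(t)|\le\sqrt{TJ(\delta)}+2\sqrt{\frac{(\nu+1)J(\infty)}\delta}+2\|G-g\|_1. \]
\end{lem}

\begin{proof}
Let $\sigma$ be the sign of $g$. Then
\[ \sup|\widehat G|\le\|G\|_1\le\int g\sigma+\|G-g\|_1\le\int G\sigma+2\|G-g\|_1. \]
Apart from finitely many points, $\sigma$ is a step function of total variation $2\nu+2$. So for $s>0$,
\[ \frac1{2\pi}\int|e^{ist}-1|^2|\widehat\sigma(t)|^2\,dt=\|\sigma(\cdot+s)-\sigma\|_2^2\le4s(\nu+1). \]
Average over $0\le s\le2/\delta$. The average of $|e^{ist}-1|^2$ is at least $1$ when $|t|\ge\delta$, and therefore
\[ \frac1{2\pi}\int_{|t|>\delta}|\widehat\sigma|^2\le\frac{4(\nu+1)}\delta. \]
Also $\|\sigma\|_2^2=T$. Now express $\int G\sigma$ by Plancherel's formula, and apply the Cauchy--Schwarz inequality separately to $|t|\le\delta$ and $|t|>\delta$.
\end{proof}

Combining this with the last two sections gives our main result.

\begin{thm}\label{thm:lower}
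In each of the families {\rm(E)}, {\rm(T)} and {\rm(P)}, almost all $f$ satisfy
\[ \nu(f)\ge\log Q\cdot\exp\bigl(-C(\log\log Q)^{4/5}\bigr). \]
\end{thm}

\begin{proof}
Let $V(u)=e^{-u}\exp(-e^{-u})$, so that $\int V(u)e^{-su}\,du=\Gamma(1+s)$. Then
\[ S(u):=e^{-u}f\Bigl(\frac{ie^{-u}}{2\pi}\Bigr)=\sum_{n\ge1}\frac{\lambda(n)}{\sqrt n}\,V(u-\log n). \]
Let $S_Z$ be the same sum restricted to smooth $n$, and let $G_\alpha(u)=e^{-\alpha u}S_Z(u)$. Since $\sum|\lambda(n)|n^{-1/2}$ converges over smooth $n$, the function $G_\alpha$ lies in $L^1\cap L^2$, and
\[ \widehat G_\alpha(t)=\Gamma(1+\alpha+it)F(\alpha+it). \]
We apply Lemma \ref{lem:signs} with $T=\frac12\log Z=UL^2/2$, with $g(u)=e^{-\eta u}S(u)$ on $[0,T]$, with $G=G_\eta$, and with $\delta=\exp(-3C_1L^{4/5})$. The function $g$ has at most $\nu(f)$ sign changes. We may assume that $f$ satisfies Propositions \ref{prop:mean} and \ref{prop:large}.

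We claim $\|G-g\|_1\ll1$. As $|a_n|\le2n$, the range $u<0$ contributes $O(1)$. The range $0\le u\le T$ contributes at most $T\sum_{n>Z}2ne^{-n/\sqrt Z}\ll1$. For the remaining range, the Cauchy--Schwarz inequality gives
\[ \int_T^\infty|G|\le\|G_{\eta/2}\|_2\Bigl(\int_T^\infty e^{-\eta u}\,du\Bigr)^{1/2}=\bigl(J_{\eta/2}(\infty)\,Ue^{-L^2/2}\bigr)^{1/2}\ll1. \]

Lemma \ref{lem:signs} now reads
\[ U\exp(-C_1L^{4/5})\le UL^C\sqrt\delta+L^C\sqrt{(\nu(f)+1)U/\delta}+O(1). \]
The first and last terms on the right are of smaller order than the left side. Hence $\nu(f)\ge U\exp(-6C_1L^{4/5})$ for large $Q$, and the theorem follows from the definitions of $U$ and $L$.
\end{proof}

\begin{cor}
Fix $\eps>0$. When elliptic curves over $\Q$ are ordered by height, almost all have at least $(\log N)^{1-\eps}$ fundamental critical points of odd order, where $N$ is the conductor. The number of fundamental critical points is unbounded on curves of analytic rank $0$.
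\end{cor}

\begin{proof}
The first statement holds because $\log N\ll\log Q$. For the second, a positive proportion of curves have analytic rank $0$ by \cite{BS}.
\end{proof}

\begin{cor}
As $N\to\infty$ through primes, the proportion of weight $2$ newforms of level $N$ with $r(f)=\nu(f)$ tends to $0$.
\end{cor}

\begin{proof}
By \cite{KM}, the mean of $r(f)$ over these forms is bounded, so $r(f)\le\log\log N$ for almost all of them.
\end{proof}

In prime level, a large sieve inequality is available in a long enough range to show that a power of $\log N$ is the correct size.

\begin{thm}\label{thm:upper}
In the family {\rm(P)}, almost all $f$ satisfy $\nu(f)\le(\log N)^{35}$.
\end{thm}

\begin{proof}
Write $\Lambda=\log N$ and $M=\Lambda^{15}$. We use the large sieve inequality
\[ \sum_f\frac1{\langle f,f\rangle}\Bigl|\sum_{k\le x}b_k\lambda(k)\Bigr|^2\ll\Bigl(1+\frac{x\log x}N\Bigr)\sum_k|b_k|^2 \]
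for the newforms of level $N$ \cite{DFI}, and the standard bound $\langle f,f\rangle\ll N\Lambda^3$ for the Petersson norm (see \cite[Ch.~5]{IK}). Since (P) has order $N$ members, these give
\begin{equation}\label{eq:sieve}
\E\Bigl|\sum_{k\le N\Lambda^2}b_k\lambda(k)\Bigr|^2\ll\Lambda^6\sum_k|b_k|^2.
\end{equation}

For $y\ge1$ the first Fourier coefficient dominates, so $f(iy)\ne0$. The zeros of $f(iy)$ are symmetric under $y\mapsto1/(Ny)$. It therefore suffices to count the zeros with $1/(2X)\le y\le1/X$, as $X\le\sqrt N$ runs over powers of $2$.

Suppose first that $X>M$. We look for a nearby point where $f$ is not small. Put
\[ I_X=\frac XM\int_\R|f(x+i/X)|^2e^{-\pi x^2X^2/M^2}\,dx=\sum_{m,n}\lambda(m)\lambda(n)w(m,n), \]
where
\[ w(m,n)=\sqrt{mn}\,e^{-2\pi(m+n)/X}e^{-\pi M^2(m-n)^2/X^2}. \]
The terms with $\max(m,n)>X\Lambda$ contribute $O(1)$, and we discard them. The remaining $m,n$ are prime to $N$. The diagonal terms contribute
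\[ \gg X\sum_{X<p\le2X}\lambda(p)^2=X\sum_{X<p\le2X}(1+\lambda(p^2)). \]
By \eqref{eq:sieve}, this is $\gg X^2/\Lambda$ outside a proportion $O(\Lambda^7/X)$ of the family.

By the Hecke relations, the other terms contribute $\sum_{d\le X\Lambda}\sum_kb_{d,k}\lambda(k)$. Here $b_{d,k}$ is the sum of $w(dm,dn)$ over $mn=k$ with $m\ne n$ and $dm,dn\le X\Lambda$. Write $\tau$ for the divisor function. Using $\tau(mn)\le\frac12(\tau(m)^2+\tau(n)^2)$ and symmetry, we get
\[ \sum_kb_{d,k}^2\le\sum_{m\ne n}\tau(m)^2w(dm,dn)^2\ll X^2\cdot\frac X{dM}\sum_m\tau(m)^2e^{-dm/X}\ll\frac{X^4\Lambda^3}{d^2M}. \]
By the triangle inequality and \eqref{eq:sieve}, the off-diagonal part has mean square $O(X^4\Lambda^{11}/M)$. Hence $I_X\gg X^2/\Lambda$ outside a proportion $O(\Lambda^{13}/M)=O(\Lambda^{-2})$ of the family. So almost all $f$ have $I_X\ge1$ for all of the $O(\Lambda)$ values $X>M$.

Fix such an $f$. On the half-plane $\operatorname{Im}z>1/(4X)$ we have $|f|\ll X^2\le N$. The range $|x|>M\Lambda/X$ therefore contributes $o(1)$ to $I_X$, and there is a point $z_0=x+i/X$ with $|x|\le M\Lambda/X$ and $|f(z_0)|\gg1$. If $X\le M$, take $z_0=i$ instead. Let $z^*$ denote the reflection of $z$ in the boundary of the half-plane. Jensen's inequality gives
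\[ \sum_{f(z)=0}\log\Bigl|\frac{z_0-z^*}{z_0-z}\Bigr|\ll\Lambda, \]
where the sum is over the zeros in the half-plane. All terms are positive. For either choice of $z_0$, a zero $z=iy$ with $1/(2X)\le y\le1/X$ contributes $\gg(M\Lambda)^{-2}$, so there are $O(M^2\Lambda^3)$ such zeros. Summing over $X$ gives $\nu(f)\ll M^2\Lambda^4=\Lambda^{34}$.
\end{proof}

The exponent $35$ can certainly be lowered. The argument does not carry over to (E) or (T), because it needs \eqref{eq:sieve} for sums as long as the conductor, and those families have far fewer members than their typical conductor.

\end{document}
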